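\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\IC}{\mathrm{IC}}
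\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{abs}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{table}{section}

\begin{document}

\begin{center}
{\Large\bf On the characteristic functions of cuspidal character sheaves for finite groups of exceptional type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}
\begin{minipage}{4.8in}
\noindent{\bf Abstract:} We write the characteristic function of every Frobenius-invariant cuspidal character sheaf on a simple group of exceptional type as an explicit linear combination of irreducible characters, over any finite field. The new cases are the sheaves with non-unipotent support in type $E_8$ and those with non-trivial central character in types $E_6$ and $E_7$. A single rule, in terms of Bruhat cells, selects class representatives for which the unknown roots of unity equal~$1$.

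\noindent{\bf Keywords:} Groups of Lie type, character sheaves, almost characters, elliptic elements.
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Let $\bG$ be a simple algebraic group over $\overline{\F}_p$ and $F\colon\bG\to\bG$ the Frobenius map of an $\F_q$-structure. Lusztig's character sheaves \cite{CS} provide an orthonormal basis of the class functions on $\bG^F$. To obtain the character table from it, one must expand its members in terms of $\Irr(\bG^F)$, and the basic case is that of a cuspidal character sheaf $A$; see \cite[0.4]{L92}. Such a sheaf lives on one conjugacy class $\Sigma$, and its characteristic function $\chi_A$ is normalised by picking an element $g_1\in\Sigma^F$. If $A$ is unipotent, then Shoji \cite{Sh} proved that $R_x=\zeta\chi_A$, where $R_x$ is an almost character and $|\zeta|=1$. His theorem does not give the value of $\zeta$.

Geck \cite{G21}, completing work of several authors, found $\zeta$ for the cuspidal unipotent character sheaves in types $G_2$, $F_4$, $E_6$ and $E_7$. He left open type $E_8$ and the non-unipotent sheaves in types $E_6$ and $E_7$, and he pointed out that a general notion of a ``good'' $g_1$ was missing. Since then, Hetz \cite{Het} has settled the sheaves with unipotent support in type $E_8$, and Geck \cite{G24} has dealt with adjoint groups of type $E_6$. To our knowledge, the other sheaves in type $E_8$ ($12$ out of $13$ if $p>5$) have remained open. So have the sheaves with non-trivial central character in types $E_6$ and $E_7$. Shoji's theorem assumes a connected centre and does not apply to the latter, so even the shape of their decomposition needs proof. (For large $p$, and up to a scalar, see \cite[Theorem~0.8]{L92}.)

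Let $\bW$ be the Weyl group and $\bU$ a maximal unipotent subgroup. We prove:

\medskip
\textit{Let $\bG$ be of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, with $p$, $q$ and the isogeny type arbitrary. Then the characteristic function of every $F$-invariant cuspidal character sheaf is an explicitly known linear combination of $\Irr(\bG^F)$. Its support $\Sigma$ meets $\bU\dot w\bU$ in a single $\bU$-orbit, for an explicit elliptic $w\in\bW$ of length $\dim\bG-\dim\Sigma$. For $g_1$ in that orbit, the scalar $\zeta$ equals~$1$.}

\medskip
The precise statements are Theorems~\ref{unip} and~\ref{main}, together with Remark~\ref{other}. The last sentence refers to one sheaf from each orbit under central translations and twists by rank one local systems on $\bG$; these operations have an evident effect on characteristic functions.

Bruhat cells enter through Lusztig's ``$C$-small'' classes \cite{L11}. For unipotent classes he proved a homogeneity property, case by case \cite{L12a}. Geck \cite{G21} used Coxeter elements in this way, and Hetz \cite{Het} used Bruhat cells to define good unipotent elements in type $E_8$. Our observation, in Section~\ref{s2}, is that counting points over all extensions of $\F_q$ yields the homogeneity and the scalar at once, without any Green functions.

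The non-unipotent sheaves take more work. In Section~\ref{s4} we adapt Lusztig's weight arguments and the Shintani descent identity to obtain most of the relevant transition matrices. Sections~\ref{s5} and~\ref{s6} fill in the rest for large $q$. In Section~\ref{s7} we descend to all $q$ by the Glauberman correspondence, a use of it proposed by Geck \cite{G26}. We rely on published classifications and tables, but on no new computer calculation. Non-cuspidal character sheaves and groups of classical type are not covered by our main result.

\smallskip
\begin{center}{\footnotesize
\begin{tabular}{lp{280pt}r}
\multicolumn{3}{c}{\bf Table of Contents}\\
1&Introduction\dotfill&\pageref{s1}\\
2&Conjugacy classes and elliptic Bruhat cells\dotfill&\pageref{s2}\\
3&Cuspidal unipotent character sheaves\dotfill&\pageref{s3}\\
4&Character sheaves with non-trivial central character\dotfill&\pageref{s4}\\
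5&Non-unipotent character sheaves in type $E_6$\dotfill&\pageref{s5}\\
6&Non-unipotent character sheaves in type $E_7$\dotfill&\pageref{s6}\\
7&Descent to arbitrary $q$\dotfill&\pageref{s7}
\end{tabular}}
\end{center}

\begin{abs}{\bf Notation and conventions.}
We fix an $F$-stable Borel subgroup $\bB=\bU\bT_0$, with $\bT_0$ an $F$-stable maximal torus, and write $\ell$ for the length function on $\bW$. We identify $\overline{\mathbb Q}_l$ with $\mathbb C$, put $v=\sqrt q>0$, and fix a primitive third root of unity $\theta$. The $d$-th cyclotomic polynomial is $\Phi_d$. For a class function $f$ on $\bG^F$ we define
\[(\Sh f)(x^{-1}F(x))=f(F(x)x^{-1}),\qquad f^\dagger(g)=\overline{f(g^{-1})}.\]
The antilinear map $\dagger$ fixes every irreducible character, and $(\Sh f)^\dagger=\Sh^{-1}(f^\dagger)$. For $z\in Z(\bG)$, let $\gamma_z$ be conjugation by an element $t\in\bT_0$ with $t^{-1}F(t)=z$.

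Cuspidal character sheaves are clean \cite{L12b}, so the results of \cite{CS} and \cite{Sh} hold for all $p$. In particular, the characteristic functions $\chi_A$ of norm $1$ are orthonormal, and $\Sh\chi_A=\lambda_A\chi_A$ for a root of unity $\lambda_A$. A cuspidal $A$ is, up to shift, a local system on a class $\Sigma$ extended by zero. The connected centraliser of $g_1\in\Sigma$ is unipotent of dimension $d(\Sigma):=\dim\bG-\dim\Sigma$. Suppose the local system is given by a linear character $\psi$ of $C_\bG(g_1)/C^\circ_\bG(g_1)$. As in \cite[4.2]{G21}, we write $\chi_{g_1,\psi}$ for the characteristic function with value $v^{d(\Sigma)}$ at $g_1$. Its value on the twist of $g_1$ by $a$ is $v^{d(\Sigma)}\psi(a)$, and $\lambda_A=\psi(\bar g_1)$.
\end{abs}

\section{Conjugacy classes and elliptic Bruhat cells}\label{s2}

\begin{abs}{\bf Elliptic elements.}
In this section $w\in\bW$ is elliptic (it has no eigenvalue $1$) and of minimal length in its conjugacy class, and $\dot w$ is an $F$-fixed representative. The group $\bT_0^w$ is finite. In the positive braid monoid, some power $\mathbf w^n$ is left divisible by the lift $\mathbf w_0$ of the longest element. For one $w$ in each class this is the Geck--Michel theorem \cite[4.3.3]{GP}. It passes to the others because they are conjugate in the braid group \cite[3.2.7]{GP} and $\mathbf w_0^2$ is central.
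\end{abs}

The next lemma is essentially in \cite[\S5]{L11}; see also \cite{HL}.

\begin{lem}\label{slice}
The group $\bU$ acts on $\bU\dot w\bU$ by conjugation with trivial stabilisers. If a class $\Sigma$ meets $\bU\dot w\bU$, then $d(\Sigma)\le\ell(w)$. In case of equality, $\Sigma\cap\bU\dot w\bU$ consists of finitely many $\bU$-orbits.
\end{lem}

\begin{proof}
Let $g\in\bB\dot w\bB$ and $\bB_i=g^i\bB g^{-i}$ for $0\le i\le n$. Join consecutive $\bB_i$ by minimal galleries. A Borel subgroup on a minimal gallery contains the intersection of the two ends, and its Lie algebra lies in the sum of theirs. Hence neither this refinement nor a braid move changes the intersection of all members, or the sum of their Lie algebras. After suitable braid moves, the gallery passes through a Borel subgroup opposite to $\bB$. So $\bigcap_i\bB_i$ lies in a torus and $\sum_i\Lie\bB_i=\Lie\bG$. The first fact gives $C_\bU(g)=\{1\}$.

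Consider the conjugation map $\bG\times\bB\dot w\bB\to\bG$. A linear form that kills the image of its differential at $(1,g)$ is $g$-invariant and kills $\Lie\bB$, so it is zero by the second fact. Thus the map is smooth, and $\Sigma\cap\bB\dot w\bB$ has codimension $d(\Sigma)$ in $\bB\dot w\bB$. The conjugation map $\bT_0\times\bU\dot w\bU\to\bB\dot w\bB$ is surjective with finite fibres. Hence $\dim(\Sigma\cap\bU\dot w\bU)=\dim\bU+\ell(w)-d(\Sigma)$, and the remaining assertions follow.
\end{proof}

If $d(\Sigma)=\ell(w)$, we call the elements of $\Sigma^F\cap\bU\dot w\bU$ \emph{good}.

\begin{lem}\label{count}
Let $A$ be an $F$-invariant cuspidal character sheaf with support $\Sigma$, and let $\chi^{(m)}$ be a characteristic function of $A$ on $\bG^{F^m}$ of norm $1$. Suppose that $P\in\mathbb R[X]$ satisfies $P(1)=1$ and
\[\Bigl|\,|\bU^{F^m}|^{-1}\sum_{g\in(\bU\dot w\bU)^{F^m}}\chi^{(m)}(g)\Bigr|=|P(v^m)|\qquad\text{for all }m\ge1.\]
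Then $d(\Sigma)\le\ell(w)$. If equality holds, then $\Sigma\cap\bU\dot w\bU$ is one $\bU$-orbit, the local system of $A$ has rank $1$, and $P=X^{\ell(w)}$.
\end{lem}

\begin{proof}
Since $P\ne0$, the class $\Sigma$ meets $\bU\dot w\bU$, and Lemma~\ref{slice} applies. Assume equality. Let $k$ be the number of orbits and $k'$ the rank, and pick a point in each orbit. For sufficiently divisible $m$, these points lie in $\bG^{F^m}$ and are conjugate there, and $F^m$ acts trivially on their component groups. So $\chi^{(m)}$ takes the same value at all of them, of absolute value $k'v^{m\ell(w)}$. By Lang's theorem, the rational points of each orbit form one regular $\bU^{F^m}$-orbit. Hence $|P(v^m)|=kk'v^{m\ell(w)}$ for infinitely many $m$, and so $P=\pm kk'X^{\ell(w)}$. Now put $X=1$.
\end{proof}

In the case of equality, the good elements therefore exist and form one $\bU^F$-orbit.

\section{Cuspidal unipotent character sheaves}\label{s3}

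In this section $\bG$ is of exceptional type and, until Remark~\ref{other}, split.

\begin{abs}{\bf Almost characters.}\label{almost}
The unipotent characters $\rho_x$, almost characters $R_x$ and character sheaves $A_x$ are indexed by one set, with Fourier pairing $\{\,,\}$ and signs $\Delta(x)$; see \cite[4.23, 4.24]{LuB} and \cite[23.1]{CS}. The sheaf $A_x$ is cuspidal exactly when $\rho_x$ is. By \cite{Sh}, $R_x$ is a characteristic function of $A_x$ of norm $1$.

For $\phi\in\Irr(\bW)$, let $x_\phi$ be its label, $[\phi]$ the principal series character, and $\phi_X$ the character of the Hecke algebra with parameter $X^2$. Then $\langle R_x,[\phi]\rangle=\{x,x_\phi\}\in\mathbb R$. In a unipotent representation, every $\bU^F$-fixed vector is $\bB^F$-fixed, and $|\bU^F|^{-1}\sum_{g\in\bU^F\dot w\bU^F}g$ acts on these vectors as $T_w$. Hence
\begin{equation*}
|\bU^F|^{-1}\sum_{g\in\bU^F\dot w\bU^F}R_x(g)=P_x(v),\qquad P_x:=\sum_\phi\{x,x_\phi\}\,\phi_X(T_w).\tag{a}
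\end{equation*}
The same polynomial $P_x$ serves for every power of $F$. By \cite[4.23]{LuB}, we have $P_x(1)=\Delta(x)\langle\rho_x,R_{\bT_w}^\bG(1)\rangle$.
\end{abs}

\begin{table}[htbp]\caption{Cuspidal unipotent characters and elliptic classes}\label{tab}
\begin{center}{\footnotesize
$\renewcommand{\arraystretch}{1.15}
\begin{array}{llr|llr}\hline
\rho_x&w&\ell(w)&\rho_x&w&\ell(w)\\\hline
G_2[-1],\,G_2[\theta^{\pm1}]&\Phi_6&2&F_4[\theta^{\pm1}],\,F_4[\pm\mathrm i]&\Phi_{12}&4\\
G_2[1]&\Phi_3&4&F_4[-1]&\Phi_8&6\\
E_6[\theta^{\pm1}]&\Phi_3\Phi_{12}&6&F_4^{\rm I}[1]&\Phi_6^2&8\\
E_7[\pm\mathrm iv]&\Phi_2\Phi_{18}&7&F_4^{\rm II}[1]&\Phi_4^2&12\\\hline
\end{array}$

\medskip
$\renewcommand{\arraystretch}{1.15}
\begin{array}{llrll}\hline
\rho_x&w&\ell(w)&\Sigma:\ C_\bG(s),\ u&\text{exceptions}\\\hline
E_8[\zeta_5^j],\ 1\le j\le4&\Phi_{30}&8&A_4A_4,\ \text{reg}&p=5:\ E_8\\
E_8[-\theta^{\pm1}]&\Phi_{30}&8&A_5A_2A_1,\ \text{reg}&p=2:\ E_6A_2,\ \text{reg}\\
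&&&&p=3:\ E_7A_1,\ \text{reg}\\
E_8[\pm\mathrm i]&\Phi_{24}&10&D_5A_3,\ (7,3)\times\text{reg}&p=2:\ E_8(a_1)\\
E_8[\theta^{\pm1}]&\Phi_6\Phi_{18}&14&E_6A_2,\ E_6(a_3)\times\text{reg}&p=3:\ E_8(a_3)\\
E_8^{\rm I}[1]&\Phi_{12}^2&20&D_8,\ (7,5,3,1)&p=2:\ E_8(a_5)\\
E_8[-1]&\Phi_6^2\Phi_{12}&22&E_7A_1,\ E_7(a_5)\times\text{reg}&p=2:\ E_8(b_5)\\
E_8^{\rm II}[1]&\Phi_6^4&40&E_8,\ E_8(a_7)&\\\hline
\end{array}$}
\end{center}
\end{table}

\begin{abs}{\bf Two numerical facts.}\label{facts}
Table~\ref{tab} attaches to each cuspidal $\rho_x$ an elliptic class, given by its characteristic polynomial and minimal length. Let $w_x$ be an element of minimal length in it, and let $\Sigma_x$ be the support of $A_x$. We use the following known facts.

(a) \emph{The multiplicity of $\rho_x$ in $R_{\bT_{w_x}}^\bG(1)$ is $(-1)^{\operatorname{rank}\bG}$.} See Lusztig \cite[\S2]{L02} and \cite{L15}. For cuspidal $x$, the sign $\Delta(x)$ is $-1$ in type $E_7$ and $1$ otherwise. So $P_x(1)=1$ for $w=w_x$.

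(b) \emph{The multisets $\{d(\Sigma_x)\}$ and $\{\ell(w_x)\}$ coincide, for every $p$.} This is read off from the classification of cuspidal character sheaves; see \cite[\S\S20, 21]{CS}, \cite{Sh} and \cite[Appendix~A]{DLM}. For type $E_8$ the table lists the supports, through the Jordan decomposition $su$ of an element. A single name in the last column denotes a unipotent class. For the other types, compare \cite[\S\S4--7]{G21}.
\end{abs}

\begin{thm}\label{unip}
Let $A_x$ be a cuspidal unipotent character sheaf and $w=w_x$. Then $d(\Sigma_x)=\ell(w)$, the set $\Sigma_x\cap\bU\dot w\bU$ is a single $\bU$-orbit, and $A_x$ is given by a linear character $\psi$. Moreover,
\[R_x=\chi_{g_1,\psi}\qquad\text{for every }g_1\in\Sigma_x^F\cap\bB^F\dot w\bB^F.\]
\end{thm}

\begin{proof}
By \S\ref{almost} and \S\ref{facts}(a), Lemma~\ref{count} applies with $P=P_x$. So $d(\Sigma_x)\le\ell(w_x)$ for every cuspidal $x$, and \S\ref{facts}(b) forces equality throughout. The lemma now gives the single orbit, the rank, and $P_x=X^{\ell(w)}$. Any $g_1$ as in the statement is good for some $F$-fixed representative $\dot w$. For that representative, \S\ref{almost}(a) reads $R_x(g_1)=v^{d(\Sigma_x)}$.
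\end{proof}

\begin{cor}
In type $E_8$, exactly one $\bG^F$-class $C\subseteq\Sigma_x^F$ meets $\bB^F\dot w_x\bB^F$. It does not depend on the choice of $w_x$, and $C=C^{-1}$. For $g_1\in C$ the scalar $\zeta$ is $1$, for all $13$ cuspidal character sheaves and all $q$.
\end{cor}

\begin{proof}
The table shows that $\det(1-w_x)=1$. So every element of $\bB^F\dot w_x\bB^F$ is $\bT_0^F$-conjugate into $\bU^F\dot w_x\bU^F$. The number $|C\cap\bB^F\dot w\bB^F|$ is the same for all $w$ of minimal length in a given class \cite[0.2]{L11}, and $w_x^{-1}$ is conjugate to $w_x$.
\end{proof}

\begin{rem}\label{other}
(a) Let $\bG$ be of twisted type $E_6$. Take for $w$ a Coxeter element of $\bW^F$; it is also one of $\bW$. The single orbit property does not involve $F$. With the almost characters of \cite[5.6]{G21}, formula \S\ref{almost}(a) holds for the odd powers of $F$, using the Hecke algebra of $\bW^F$. The resulting real polynomial $P$ satisfies $|P(v^m)|=v^{6m}$ for odd $m$, and
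\[P(1)=\tfrac13\bigl(\phi_{12,4}(w)-\phi'_{6,6}(w)-\phi''_{6,6}(w)\bigr)=1.\]
So $P=X^6$, and again $\zeta=1$ for good $g_1$, in accordance with \cite[5.7]{G21}.

(b) On adjoint groups of type $E_6$ or $E_7$, every cuspidal character sheaf is a unipotent one tensored with a rank one local system on $\bG$. This multiplies $\chi_A$ by a linear character of $\bG^F$. The only remaining cuspidal character sheaves in exceptional types have non-trivial central character; see \cite[\S20]{CS}.
\end{rem}

\section{Character sheaves with non-trivial central character}\label{s4}

From now on $\bG$ is simply connected of type $E_6$ or $E_7$, and $e=3$ or $2$, respectively. Alternatives are always listed in this order. The sheaves in question are $F$-invariant only if $p\ne e$ and $F$ acts trivially on $Z=Z(\bG)$, so we assume this. The twisted form of $E_6$ is allowed. Fix $1\ne\kappa\in\Irr(Z)$. We say that a function $f$ is \emph{of type $\kappa$} if $f\circ\gamma_z=\kappa(z)f$ for all $z\in Z$. We use the Tits representatives $\dot w$ for an $F$-stable pinning.

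\begin{abs}{\bf The series.}
Let $c$ be a bipartite Coxeter element, and put $c'=c^{-2}$ or $c^{-3}$. Both are $F$-fixed, elliptic and of minimal length in their classes. We have $\ell(c')=12$ or $21$, and $\bT_0^c=\bT_0^{c'}=Z$.

There is a unique $c$-invariant Kummer local system $\cL$ on $\bT_0$, invariant under $F$, whose character $\vartheta$ of $\bT_0^F$ makes the function $u\dot ctu'\mapsto\vartheta(t)$ on $\bB^F\dot c\bB^F$ of type $\kappa$. It corresponds to an element $s$ of order $e$ in the dual group, with centraliser $D_4T_2.3$ or $E_6T_1.2$. Its stabiliser is $\bW'=\bW_\cL\rtimes\langle\omega\rangle$. Here $\bW_\cL$ has type $D_4$ or $E_6$, the element $\omega$ preserves its positive roots, and $c,c'\in\bW_\cL\omega$. In type $E_6$ the roots of $\bW_\cL$ are those fixed by the graph automorphism, so $F$ always acts trivially on $\bW'$.

For $w\in\bW'$, let $\cL_w$ be the local system on $\bB\dot w\bB$ with function $u\dot wtu'\mapsto\vartheta(t)$. Let $K_w$ be the associated complex on $\bG$ \cite[2.4]{CS}, with function $\chi_w$. For $w\in\bW_\cL\omega$ both functions are of type $\kappa$. Let $\tilde\ell(w)$ be the number of positive roots of $\bW_\cL$ made negative by $w$. Counting in $c$-orbits of roots gives $(\tilde\ell(c),\tilde\ell(c'))=(2,4)$ or $(4,12)$.
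\end{abs}

\begin{abs}{\bf Irreducible characters.}\label{chars}
The class of $s$ splits into rational classes $s_a$, for $a\in\Z/e\Z$. Their connected centralisers $\bC_a$ have type $D_4$ or $E_6$ for $a=0$, and ${}^3\!D_4$ or ${}^2\!E_6$ otherwise. Consider the family of $\bW_\cL$ with group $\Gamma=\Z/2\Z$ or $\mathfrak S_3$, and put $\cM=\cM(\Gamma)$. Its Fourier matrix $S$ is real and symmetric, with $S^2=1$; the columns are denoted $S_y$. Let $\cP\subset\cM$ index the characters $\phi_y$ of $\bW_\cL$ in the family, and let $\tilde\phi_y$ be their preferred extensions to $\bW'$ \cite[17.2]{CS}. Put
\[N_y(w)=\sum_{x\in\cP}S_{yx}\,\tilde\phi_x(w)\qquad(y\in\cM,\ w\in\bW').\]

By \cite[4.23]{LuB}, the group $\bC_a^F$ has unipotent characters $\upsilon_y^a$ ($y\in\cM$) with multiplicity $N_y(w)$ in the Deligne--Lusztig character of type $w\in\bW_\cL\omega^a$. By \cite{L88}, each $\upsilon_y^a$ corresponds to a regular orbit $\{\rho_y^a\circ\gamma_z\mid z\in Z\}$ in $\Irr(\bG^F)$. Its members have multiplicity $\varepsilon_\bG\varepsilon_{\bC_a}N_y(w)$ in $R_{\bT_w}^\bG(\vartheta)$. We set
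\[\delta_y^a=\sum_{z\in Z}\kappa(z)^{-1}\rho_y^a\circ\gamma_z.\]
This function is of type $\kappa$. Changing the \emph{base point} $\rho_y^a$ in its orbit multiplies it by an $e$-th root of unity.
\end{abs}

\begin{abs}{\bf Character sheaves.}\label{sheaves}
By \cite[17.8, 23.1]{CS}, our family contains $e$ character sheaves with central character $\kappa$ for each $x\in\cM$. Their multiplicity in the Euler characteristic of $K_w$, for $w\in\bW_\cL\omega$, is $\pm N_x(w)$, with a sign independent of $w$. Translation by $z\in Z$ preserves these multiplicities and multiplies $\lambda_A$ by $\kappa(z)^{\pm1}$. So we may take the $e$ sheaves to be the translates $z^*A_x$ of one sheaf $A_x$, whose eigenvalue $\lambda_x$ has order prime to $e$. There are two kinds of $x$.

(a) \emph{The character $\upsilon_x^1$ lies in the principal series.} The Levi subgroup $\bL_0=C_\bG((\bT_0^\omega)^\circ)$ has type $2A_2$ or $3A_1$, and $\omega$ is a Coxeter element of it. The group $\bW_0=C_{\bW_\cL}(\omega)\cong N_\bG(\bL_0)/\bL_0$ has type $G_2$ or $F_4$. Multiplicities do not change if we conjugate the pair $(\omega,\cL)$ to make $\bL_0$ standard. Then $K_\omega$ is induced from the sum of the $Z$-translates of one cuspidal sheaf $A_0$ on $\bL_0$, supported on $Z(\bL_0)^\circ$ times the regular unipotent class. Since $N_x(\omega)\ne0$, the sheaf $A_x$ is the summand of $\operatorname{ind}A_0$ labelled by some $\varphi_x\in\Irr(\bW_0)$ of degree $N_x(\omega)$. We have $\lambda_x=1$.

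(b) \emph{The character $\upsilon_x^1$ is cuspidal.} These $z^*A_x$ are all the cuspidal character sheaves with central character $\kappa$; see \cite[\S20]{CS} and \cite[Appendix~A]{DLM}. The data are as follows.
\[\begin{array}{llllcr}\hline
&x&\Sigma_x&\lambda_x&w_x&d(\Sigma_x)\\\hline
E_6&(g_2,\varepsilon)&\text{regular},\ A_5A_1\ (\text{unipotent if }p=2)&-1&c&6\\
&(g_2,1)&E_6(a_3)&1&c'&12\\
E_7&(g_3,\theta^{\pm1})&\text{regular},\ A_5A_2\ (\text{unipotent if }p=3)&\theta^{\pm1}&c&7\\
&(1,1)&E_7(a_5)&1&c'&21\\\hline
\end{array}\]
In each row $N_x(w_x)=1$; see \S\ref{d6} and \S\ref{d7}. This also matches the labels with the supports, because $K_c$ vanishes outside the regular elements.
\end{abs}

\begin{abs}{\bf The Hecke algebra.}\label{hecke}
Put $\epsilon=1$ in type $E_6$ and $\epsilon=(-1)^{(q-1)/2}$ in type $E_7$, and fix $\xi$ with $\xi^2=\epsilon q$. The endomorphism algebra of $\Ind_{\bB^F}^{\bG^F}(\vartheta)$ has a basis $T_{\dot w}$ ($w\in\bW'$), given by the functions of the $\cL_w$. A simple reflection on whose coroot $\cL$ is non-trivial gives an intertwiner with square $\epsilon q$. In the twisted case, a commuting pair of them gives one with square $q^2$. So the elements $\tilde T_w=\bar\xi^{\,\tilde\ell(w)-\ell(w)}T_{\dot w}$ satisfy the standard relations of $\cH_v$, the Hecke algebra of $\bW_\cL$ with parameter $v^2$ extended by $\langle\omega\rangle$. The same holds over $\F_{q^m}$, with $\xi^m$ and $v^m$.

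Each $E\in\Irr(\bW')$ gives a character $E_v$ of $\cH_v$ and a constituent $[E]$ of the induced character, and $\chi_w=\sum_EE_v(T_{\dot w})[E]$. For $y\in\cP$ we take $\rho_y^0=[\tilde\phi_y]$. Then
\[\delta_y^0=\sum_{\eta\in\Irr\langle\omega\rangle}\eta(\omega)\,[\tilde\phi_y\otimes\eta],\]
since the right hand side is the coefficient of $\tilde\phi_{y,v}(T_{\dot w})$ in $\chi_w$ for all $w\in\bW_\cL\omega$, and hence is of type $\kappa$.
\end{abs}

Given characteristic functions for the sheaves $z^*A_x$, we put
\[f_x^0=\sum_{z\in Z}\chi_{z^*A_x},\qquad f_x^a=\lambda_x^{-a}\Sh^af_x^0,\qquad\text{so that}\quad\chi_{A_x}=\frac1e\sum_{a\in\Z/e\Z}f_x^a.\]
We regard $f^a$ and $\delta^a$ as column vectors indexed by $\cM$, and put $\Lambda=\diag(\lambda_x)$.

\begin{prop}\label{key}
The sheaves $z^*A_x$ are $F$-invariant. We can choose their characteristic functions, of norm $1$, and number the $s_a$ with $a\ne0$, so that the following hold.
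\begin{itemize}
\item[(a)] $\delta_y^0=\sum_xS_{yx}f_x^0$ for $y\in\cP$.
\item[(b)] For $a=\pm1$ and $y\in\cP$ we have $\Sh^a\delta_y^0=\sum_xS_{yx}\eta_x^a$, where $\eta_x^a$ is $\delta_x^a$ times a scalar of absolute value $1$.
\item[(c)] For each $a$, the functions $\delta_y^a$ and the functions $f_x^a$ span the same space.
\end{itemize}
\end{prop}

\begin{proof}
Steps 2 and 3 follow the pattern of \cite[Chaps.~2, 3]{LuB} and \cite[\S\S13, 14]{CS}. We give them because we need them for every $q$ and for a disconnected centre. Step 1 contains the Shintani descent identity, for which see \cite{DM85}.

\emph{Step 1.} Let $\cD$ be the category of complexes on $\bG$ that are $(\bB,\cL)$-equivariant on both sides, with convolution $*$; see \cite{LY}. Its simple perverse objects are the intersection cohomology complexes $\IC_w$ of the $\cL_w$. For $i\in\{0,1\}$ let $\bG$ act on itself by $x\cdot g=xgF^i(x)^{-1}$. Objects $\cK$ of $\cD$ are $\bB$-equivariant for this action, and we let $\ch_i\cK$ be the complex induced from $\bB$ to $\bG$. Its function on $\bG^{F^m}$ is
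\begin{equation*}
g\longmapsto\sum_{x\bB\in(\bG/\bB)^{F^m}}\chi_\cK(x^{-1}gF^i(x)).\tag{1}
\end{equation*}
This is the trace of $gF^i$, composed with the Hecke operator $\chi_\cK$, on the induced module of $\bG^{F^m}$. For $m=1$ it does not depend on $i$.

For $i=0$ the simple constituents $A$ of these complexes are character sheaves, and $\ch_0\cL_w=K_w$. For $i=1$ the action is transitive with stabiliser $\bG^F$. The constituents are then shifts of local systems $\cE_\rho$ with $\rho\in\Irr(\bG^F)$, and the stalk of $\ch_1\cL_w$ at $1$ affords a Deligne--Lusztig character of type $w$ in the series of $s$. The function of $\cE_\rho$ on $\bG^{F^m}$ is $\rho$ composed with the Shintani bijection; for $m=1$ it is $\Sh\rho$. In both cases, the functions of the $F^m$-invariant $A$ are orthonormal on $\bG^{F^m}$.

\emph{Step 2.} Let $\bs$ be a sequence of Coxeter generators of $\bW^F$ with product in $\bW'$ and total length $n$ in $\bW$. Let $\cK_\bs\in\cD$ be the convolution of the corresponding intersection cohomology complexes, as in \cite[2.6--2.8]{CS}. Each factor is either clean or a local system on a minimal parabolic subgroup. Let $k$ be the total length of the clean factors. After twisting its Frobenius structure by $(v/\bar\xi)^k$, the function of $\cK_\bs$ over $\F_{q^m}$ is the value at $X=v^m$ of $X^kb_\bs\in\cH_X$. Here $b_\bs$ is the product of a power of $\tilde T_\omega$ and $n-k$ elements $\tilde T_\sigma+1$, with $\sigma$ simple in $\bW_\cL$. The $b_\bs$ span $\cH_X$ at every $X\ne0$.

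The complex $\ch_i\cK_\bs$ is pure of weight $0$, so it is isomorphic to
\[\bigoplus_{A,j}V^j_{A,\bs}\otimes A[-\dim\bG-j].\]
Normalise the Frobenius structure of each $F$-invariant $A[-\dim\bG]$ so that its function $\chi_A$ has norm $1$. Then the eigenvalues of $F$ on $V_{A,\bs}^j$ have absolute value $v^j$.

We compute the inner product of the functions (1) for $\bs$ and $\bs'$ in two ways. As $F$ commutes with the Hecke operators, it is the value at $X=v^m$ of a polynomial independent of $m$. It is also $\sum\pm(\alpha\bar\beta)^m$, summed over all $A$ and all eigenvalues $\alpha$ on $V_{A,\bs}^j$ and $\beta$ on $V_{A,\bs'}^{j'}$. The sign is $(-1)^{j+j'}$ and $|\alpha\bar\beta|=v^{j+j'}$, so no terms cancel. Hence every $\alpha\bar\beta$ is positive real. An $F$-orbit of sheaves of length greater than $1$ would contribute terms multiplied by non-trivial roots of unity, so every $A$ is $F$-invariant. We may thus rescale the Frobenius structures so that all eigenvalues on $V_{A,\bs}^j$ equal $v^j$.

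\emph{Step 3.} Solving for the constituents of the induced module, we find rational functions $\alpha_{A,E}$ with
\begin{equation*}
\sum_j(-X)^j\dim V_{A,\bs}^j=\sum_E\alpha_{A,E}(X)\,E_X(X^kb_\bs).\tag{2}
\end{equation*}
For every $m$, the function $g\mapsto[E](gF^i)$ on $\bG^{F^m}$ equals $\sum_A\alpha_{A,E}(v^m)\chi_A$. So $\sum_A|\alpha_{A,E}|^2=1$ on the real line. By the hard Lefschetz theorem, the left side of (2) times $X^{-n}$ is invariant under $X\mapsto X^{-1}$. So is $E_X(X^{k-n}b_\bs)$, and hence so is $\alpha_{A,E}$. Therefore $\sum_A|\alpha_{A,E}|^2=1$ also on the unit circle. Since $\cH_X$ is semisimple off that circle, $\alpha_{A,E}$ can have poles only there or at $0$ and $\infty$. It is bounded at all these places, so it is constant.

Putting $X=1$ in (2) shows that $\sum_E\alpha_{A,E}E(w)$ is the multiplicity of $A$ in the Euler characteristic of $\ch_i\cL_w$. For $i=0$, \S\ref{sheaves} and \S\ref{hecke} now give (a), after adjusting signs. For $i=1$ we obtain $\Sh^{-1}[E]=\sum_\rho\alpha_{\cE_\rho,E}\,\mu_\rho\,\rho$ with $|\mu_\rho|=1$. Applying $\dagger$ gives the conjugate formula for $\Sh[E]$. By \S\ref{chars} and \S\ref{hecke}, we get the formula in (b), with $\eta_x^a$ a combination of the characters in one orbit, having coefficients of absolute value $1$. The left side is of type $\kappa$ and $S_{(1,1),x}\ne0$, so $\eta_x^a$ is of type $\kappa$. This proves (b).

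\emph{Step 4.} Each $A$, for $i=0$ or $1$, belongs to a family, hence to a two-sided cell of $\bW'$. By (2), $A$ occurs in $\ch_i\IC_w$ for some $w$ in its cell, and it can occur only if its cell is $\le_{LR}w$.

Let $R$ be the direct image of the constant sheaf under $x\mapsto xF(x)^{-1}$. Its function on $\bG^F$ is $|\bG^F|$ times the indicator function of $1$. So the convolution $A*R$ on $\bG$ has function $\pm|\bG^F|\chi_A$. Since $R$ is equivariant for the action with $i=1$, the projection formula gives
\[\ch_0(\IC_w)*R\cong\ch_1(\IC_w*R'),\]
where $R'$ is the left $(\bB,\cL)$-average of $R$. The twisted equivariance of $R$ makes $R'$ equivariant on the right too, so $R'\in\cD$. Thus $\IC_w*R'$ is built from objects $\IC_y$ with $y\le_{LR}w$.

Take $w$ in the cell of a character sheaf $A$, such that a shift of $A$ is a summand of $\ch_0\IC_w$. Then $\chi_A$ is a combination of functions $\Sh\rho$ with the cell of $\rho$ being $\le_{LR}w$. As $\chi_A$ is an eigenvector of $\Sh$, it is a combination of the $\rho$ themselves.

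So the transition matrix between the two orthogonal bases of functions of type $\kappa$ is block triangular. Its diagonal blocks are square: an $\omega$-stable family with group $\Gamma'$ contributes $e|\cM(\Gamma')|$ members to either basis. Being unitary up to a scalar, the matrix is block diagonal. Finally, $\Sh$ multiplies the character by which $Z$ translates a function of type $\kappa$ by $\kappa^{\pm1}$. By (a) and (b), these characters of $Z$ separate the values of $a$ in the same way for $f^a$ and $\delta^a$. This proves (c).
\end{proof}

By (c) we can write $\eta^a=M\Lambda^af^a$ for $a=\pm1$, with $M$ unitary. Comparing (a) and (b) gives
\begin{equation*}
MS_y=S_y\qquad\text{for all }y\in\cP.\tag{$*$}
\end{equation*}

\begin{cor}\label{norm}
Let $A_x$ be cuspidal and $w=w_x$. Then $\Sigma_x\cap\bU\dot w\bU$ is a single $\bU$-orbit, and $\chi_{A_x}(g_1)=\xi^{d(\Sigma_x)}$ for good $g_1$.
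\end{cor}

\begin{proof}
Every element of $\bB^F\dot w\bB^F$ is $tgt^{-1}$ with $g\in\bU^F\dot w\bU^F$ and $t^{-1}F(t)\in Z$, in exactly $e$ ways. Both $\chi_{A_x}$ and the function of $\cL_w$ are of type $\kappa$. Hence
\[|\bU^F|^{-1}\sum_{g\in\bU^F\dot w\bU^F}\chi_{A_x}(g)=\langle\chi_{A_x},\chi_w\rangle=\xi^{\ell(w)-\tilde\ell(w)}Q(v),\]
where $Q=\sum_{y\in\cP}S_{yx}\tilde\phi_{y,X}(\tilde T_w)$, by Proposition~\ref{key}(a). By Step 3, the analogous formula holds for every power of $F$. We have $Q(1)=N_x(w)=1$. Lemma~\ref{count}, applied to $X^{\ell(w)-\tilde\ell(w)}Q$, gives the single orbit and $Q=X^{\tilde\ell(w)}$. Finally, $v^{\tilde\ell(w)}=\xi^{\tilde\ell(w)}$ by the values of $\tilde\ell$.
\end{proof}

\begin{abs}{\bf Test elements.}\label{test}
Let $d\in\{3,6\}$ in type $E_6$ and $d\in\{4,12\}$ in type $E_7$. Let $w_d\in\bW_0$ have a power of $\Phi_d$ as its characteristic polynomial in the reflection representation of $\bW_0$. Let $\bL$ be the twist of $\bL_0$ by $w_d$. Then $|Z(\bL)^{\circ F}|$ is a power of $\Phi_d(q)$.

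If $q$ is large, we can choose $t\in Z(\bL)^{\circ F}$ with $C_\bG(t)=\bL$, whose order is divisible by a prime $l'\ge5$ modulo which $q$ has order $d$. Indeed, the first condition fails only on finitely many subgroups of smaller dimension, and at least $4/5$ of all $t$ satisfy the second. Put $h_d=tu$, with $u\in\bL^F$ regular unipotent.

Since $h_d\in C_\bG^\circ(h_d)$, eigenfunctions of $\Sh$ with eigenvalue different from $1$ vanish at $h_d$. So the vector $\by_d=f^a(h_d)$ does not depend on $a$, and $\Lambda\by_d=\by_d$. Its entries vanish for cuspidal $x$. For the other $x$, the description of induced complexes on their open stratum \cite[10.4--10.6]{CS} gives
\[|f_x^a(h_d)|=|\varphi_x(w_d)|\,v^{\dim\bT_0-\dim Z(\bL)}.\]
\end{abs}

\section{Non-unipotent character sheaves in type $E_6$}\label{s5}

In this section $\bG$ has type $E_6$ and $q$ is large enough for \S\ref{test}.

\begin{abs}{\bf The family.}\label{d6}
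We number $\cM$ by $1,\dots,4$, so that $\cP=\{1,2,3\}$ and $\Lambda=\diag(1,1,1,-1)$. The table gives the degrees divided by $\frac12q^3$; see \cite[\S13.9]{Ca}.
\[\begin{array}{llllc}\hline
y&&\upsilon_y^0&\upsilon_y^{\pm1}&2S\\\hline
1&(1,1)&\Phi_2^4\Phi_6&\Phi_2^2\Phi_6^2&(1,\phantom{-}1,\phantom{-}1,\phantom{-}1)\\
2&(1,\varepsilon)&\Phi_4^2\Phi_6&\Phi_2^2\Phi_{12}&(1,\phantom{-}1,-1,-1)\\
3&(g_2,1)&\Phi_3\Phi_4^2&\Phi_1^2\Phi_{12}&(1,-1,\phantom{-}1,-1)\\
4&(g_2,\varepsilon)&\Phi_1^4\Phi_3&\Phi_1^2\Phi_3^2&(1,-1,-1,\phantom{-}1)\\\hline
\end{array}\]
Let $V$ be the reflection representation of $W(D_4)$, extended by triality. Then $\tilde\phi_2$ is the character of degree $2$ that factors through $\mathfrak S_3$, while $\tilde\phi_1=V\otimes\tilde\phi_2$ and $\tilde\phi_3=\bigwedge^2V$. This yields:
\[\begin{array}{lll}\hline
w&(\tilde\phi_1,\tilde\phi_2,\tilde\phi_3)(w)&(N_1,\dots,N_4)(w)\\\hline
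c&(0,-1,-1)&(-1,0,0,1)\\
w_6&(1,-1,0)&(0,0,1,1)\\
c',\ w_6\omega^{\pm1}&(-2,-1,3)&(0,-3,1,-2)\\
w_3&(-1,-1,0)&(-1,-1,0,0)\\
w_3\omega^{\pm1}&(2,-1,3)&(2,-1,3,0)\\\hline
\end{array}\]
The characters $\varphi_1,\varphi_2$ of $\bW_0$ have degree $2$, so they take values $\pm1$ at $w_3$ and $w_6$.
\end{abs}

\begin{lem}\label{cong}
All $\delta_y^a(h_d)$ lie in $q^2\Z[\theta]$. Modulo $1-\theta$ we have, for every $a$,
\[\delta^a(h_6)\equiv(0,0,1,1),\qquad\delta^a(h_3)\equiv(-1,-1,0,0).\]
\end{lem}

\begin{proof}
Let $\rho=\rho_y^a$. As $C_\bG(t)=\bL$, the character formula for Lusztig restriction \cite[Chap.~10]{DM} gives $\rho(h_d)=\sum_\tau\langle\rho,R_\bL^\bG\tau\rangle\tau(h_d)$, with $\tau\in\Irr(\bL^F)$. Only those $\tau$ that are moved by the $\gamma_z$ contribute to $\delta_y^a(h_d)$. Such a $\tau$ lies in the series of an element $s'=n(s)$, with $n\in\bW$, whose centraliser in the dual of $\bL$ is disconnected.

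We may assume that $s'$ is fixed by the Coxeter element $\omega$ of $\bW_{\bL_0}$. Then $n^{-1}\omega n\in\bW'$ has characteristic polynomial $\Phi_1^2\Phi_3^2$, so it is $\bW_\cL$-conjugate to $\omega^{\pm1}$. Hence $n\in N_\bW(\bW_{\bL_0})\bW_\cL=\bW_{\bL_0}\bW_\cL$, and $s'$ is conjugate to $s$ in the dual of $\bL$. Thus only one orbit $\{\tau\circ\gamma_z\}$ contributes. Its sum is $\varepsilon R_\bT^\bL(\vartheta)$, where $\bT$ has type $w_d\omega^a$ and $\varepsilon=\pm1$. We obtain $\delta_y^a(h_d)=n_1n_2$, where
\[n_1=\sum_z\kappa(z)\langle\rho,R_\bL^\bG(\tau\circ\gamma_z)\rangle,\qquad n_2=\sum_z\kappa(z)^{-1}\tau(\gamma_z(h_d)).\]
The derived group of $\bL$ gives $\mathrm{SL}_3(q)^2$, $\mathrm{SU}_3(q)^2$ or $\mathrm{SL}_3(q^2)$. The character tables \cite{SF} show that $n_2$ is $q^2$ times a sixth root of unity.

Modulo $1-\theta$ we have $n_1\equiv\varepsilon\langle\rho,R_\bT^\bG(\vartheta)\rangle$ and $n_2\equiv\varepsilon R_\bT^\bL(\vartheta)(h_d)=\varepsilon\vartheta(t)\equiv\varepsilon$. The $\F_q$-ranks of $\bG$ and $\bC_a$ are even. So $\delta_y^a(h_d)\equiv N_y(w_d\omega^a)$, and \S\ref{d6} completes the proof.
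\end{proof}

\begin{prop}\label{e6}
For suitable base points, $\delta^a=Sf^a$ for all $a$.
\end{prop}

\begin{proof}
By \S\ref{test}, $\by_d=(y_1,y_2,0,0)$ with $|y_1|=|y_2|=q^2$. By Proposition~\ref{key}(a), $\delta_1^0(h_d)$ and $\delta_3^0(h_d)$ are $\frac12(y_1\pm y_2)$. They lie in $q^2\Z[\theta]$ and their squared absolute values add up to $q^4$, so one of them is zero. Lemma~\ref{cong} now gives $\by_6=\pi_6(1,-1,0,0)$ and $\by_3=-\pi_3(1,1,0,0)$, where each $\pi_d/q^2$ is a third root of unity. Hence
\begin{equation*}
S\by_6=\pi_6(0,0,1,1),\qquad S\by_3=-\pi_3(1,1,0,0).\tag{a}
\end{equation*}

We claim that $\delta_y^a=\mu_y^a(Sf^a)_y$ with $|\mu_y^a|=1$. For $a=0$ this follows from Proposition~\ref{key}(a), (c) and orthogonality. For $a=\pm1$, relation $(*)$ gives $M=1+(\mu-1)S_4S_4^{\rm tr}$ with $|\mu|=1$. Then $\eta_3^a(h_6)=\frac12(1-\mu)\pi_6$. By Lemma~\ref{cong} this has absolute value at least $q^2$, so $\mu=-1$. Thus $M=\Lambda S\Lambda$ and $\eta^a=\Lambda Sf^a$, which proves the claim.

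Evaluate at $h_6$ or $h_3$ and compare (a) with Lemma~\ref{cong}. It follows that each $\mu_y^a$ is a unit of $\Z[\theta]$ congruent to $1$ modulo $1-\theta$. So it is a third root of unity, and we can absorb it into the base point.
\end{proof}

\section{Non-unipotent character sheaves in type $E_7$}\label{s6}

In this section $\bG$ has type $E_7$ and $q$ is large enough for \S\ref{test}.

\begin{abs}{\bf The family.}\label{d7}
We number $\cM$ by $1,\dots,8$ as below; see \cite[\S13.9]{Ca}. Then $\cP=\{1,2,3,4,6\}$, the cuspidal sheaves are $A_1,A_7,A_8$, and $\Lambda=\diag(1,\dots,1,\theta,\theta^2)$.
{\small
\[\renewcommand{\arraycolsep}{3.5pt}
\begin{array}{llllc|rrrrrrrr}\hline
y&&\upsilon_y^0&\upsilon_y^1&d&\multicolumn{8}{c}{6S}\\\hline
1&(1,1)&\phi_{80,7}&{}^2\!E_6[1]&12&1&2&1&3&3&2&2&2\\
2&(1,r)&\phi_{90,8}&\phi''_{6,6}&12&2&4&2&0&0&-2&-2&-2\\
3&(1,\varepsilon)&\phi_{20,10}&\phi_{12,4}&4&1&2&1&-3&-3&2&2&2\\
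4&(g_2,1)&\phi_{60,8}&\phi_{4,8}&4,12&3&0&-3&3&-3&0&0&0\\
5&(g_2,\varepsilon)&D_4,r&\phi_{16,5}&-&3&0&-3&-3&3&0&0&0\\
6&(g_3,1)&\phi_{10,9}&\phi'_{6,6}&12&2&-2&2&0&0&4&-2&-2\\
7&(g_3,\theta)&E_6[\theta]&{}^2\!E_6[\theta]&4&2&-2&2&0&0&-2&4&-2\\
8&(g_3,\theta^2)&E_6[\theta^2]&{}^2\!E_6[\theta^2]&4&2&-2&2&0&0&-2&-2&4\\\hline
\end{array}\]}%
The values of $(\tilde\phi_y)_{y\in\cP}$ are $(1,0,1,0,-1)$ at $c$ and $(10,-9,7,3,-1)$ at $c'$. They are the negatives of the values of $\phi_y$ on the classes of $W(E_6)$ with characteristic polynomials $\Phi_9$ and $\Phi_3^3$. So $N_7(c)=N_8(c)=N_1(c')=1$. We need three further facts.

(a) \emph{If $d$ is listed in row $y$, then $\delta_y^a(h_d)=0$ for both $a$.} The degree formulae show that $\rho_y^a$ has $l'$-defect zero, and $h_d$ is $l'$-singular.

(b) \emph{We have $|\delta_7^a(g)|=|\delta_8^a(g)|$ for all $g$.} Indeed, $\bC_a$ is a Levi subgroup. So the orbit sum of $\rho_y^a$ is, up to sign, obtained by Lusztig induction from $\upsilon_y^a$ times a linear character of order $2$. As $\upsilon_7^a$ and $\upsilon_8^a$ are complex conjugate, $\overline{\delta_7^a}=\pm\delta_8^a$.

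(c) \emph{The $\delta_y^a$ are real linear combinations of the $f_x^a$.} The map $\dagger$ fixes each $\delta_y^a$. It permutes the lines spanned by characteristic functions of character sheaves, since inversion and Verdier duality preserve character sheaves. It preserves $\lambda_A$ and the real inner products with the $\delta_y^0$, for $y\in\cP$. By the table, these data single out each $\chi_{z^*A_x}$. So $\dagger$ fixes each $f_x^a$, and the claim follows from Proposition~\ref{key}(c).
\end{abs}

\begin{lem}\label{vect}
There are non-zero scalars $\pi,\pi'$ such that $\by_{12}=\pi(S_7+S_8-S_3-S_5)$ and $\by_4+\pi'S_5$ lies in the span of $\{S_y\mid y\in\cP\}$. The fourth entry of $\by_4$ is $\pi'$.
\end{lem}

\begin{proof}
Write $\by_d=(0,y_2,\dots,y_6,0,0)$. The group $W(F_4)$ has one irreducible character of degree $12$, with values $4$ at $w_4$ and $1$ at $w_{12}$. It has one of degree $16$, which vanishes at $w_4$. By \S\ref{test}, $y_3\ne0$ for both $d$, and $y_5=0$ for $d=4$.

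By \S\ref{d7}(a) and Proposition~\ref{key}(a), the vector $\by_{12}$ is orthogonal to $S_1,S_2,S_4,S_6$. This forces $\by_{12}=y_3(0,-1,1,1,0,-1,0,0)$, which is the first assertion. Likewise $\by_4$ is orthogonal to $S_3$ and $S_4$, whence $y_4=y_3=y_2+y_6$. Its products with $S_5,S_7,S_8$ are therefore $-y_3,0,0$.
\end{proof}

\begin{prop}\label{e7}
For suitable base points, and after possibly interchanging the orbits labelled $7$ and $8$ for each $a$, we have $\delta^0=Sf^0$ and $\delta^1=SDf^1$, where $D=\diag(1,1,1,1,-1,1,1,1)$.
\end{prop}

\begin{proof}
Let $a=0$. The coefficient vectors of $\delta_5^0,\delta_7^0,\delta_8^0$ form a real orthonormal basis of the span of $S_5,S_7,S_8$. The last two functions vanish at $h_4$, so by Lemma~\ref{vect} their vectors are orthogonal to $S_5$. Hence the first vector is $\pm S_5$. By \S\ref{d7}(b), applied at $h_{12}$, the other two have products of equal absolute value with $S_7+S_8$. So they are $\pm S_7$ and $\pm S_8$, in some order. The signs are absorbed into the base points.

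Let $a=1$. By $(*)$, the matrix $M$ preserves the span of $S_5,S_7,S_8$, and
\[\eta^1(h_4)=M\by_4=\by_4+\pi'S_5-\pi'MS_5.\]
The entries $4,7,8$ of this vector vanish. Entries $7$ and $8$ show that $MS_5$ is a multiple of $S_5$, and entry $4$ then gives $MS_5=-S_5$.

Write $M(S_7+S_8)=\beta S_7+\beta'S_8$, so that $|\beta|^2+|\beta'|^2=2$. Then
\[\eta^1(h_{12})=\pi(\beta S_7+\beta'S_8-S_3+S_5).\]
Entry $1$ vanishes, so $\beta+\beta'=-1$. Entries $7$ and $8$ are then $\pi\beta$ and $\pi\beta'$, and \S\ref{d7}(b) gives $|\beta|=|\beta'|=1$. Thus $\{\beta,\beta'\}=\{\theta,\theta^2\}$. After interchanging the two orbits if necessary, $\beta=\theta$.

Put $\Lambda_0=D\Lambda$ and $M_0=\Lambda_0S\Lambda_0^{-1}$. Direct multiplication shows that $M_0$ fixes $S_y$ for $y\in\cP$, and that
\[M_0S_5=-S_5,\qquad M_0S_7=\theta^2S_8,\qquad M_0S_8=\theta S_7.\]
So $M$ and $M_0$ agree on the orthogonal complement of $n=S_7-S_8=(0,\dots,0,1,-1)$, and $Mn=\mu M_0n$ with $|\mu|=1$. Now $M_0\Lambda=\Lambda_0SD$. Hence the first row of $M\Lambda$ begins with $\frac16$ and ends with
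\[\tfrac13+b\theta,\quad\tfrac13-b\theta^2,\qquad\text{where }b=\tfrac16(\mu-1)(\theta^2-\theta).\]
By \S\ref{d7}(c) this row is a multiple of a real vector. So $b\theta$ and $b\theta^2$ are both real, and $b=0$. Thus $M=M_0$ and $\eta^1=\Lambda_0SDf^1$. By \S\ref{d7}(c) again, $\delta_y^1=\pm(SDf^1)_y$, and we absorb the signs.
\end{proof}

\section{Descent to arbitrary $q$}\label{s7}

We return to the setting of Section~\ref{s4}, with no condition on $q$.

\begin{thm}\label{main}
The base points $\rho_y^a$, and in type $E_7$ the order of the two complex conjugate orbits for each $a$, can be chosen so that the following holds. Let $A_x$ be any of the cuspidal character sheaves in \S\ref{sheaves}(b), and normalise $\chi_{A_x}$ by $\chi_{A_x}(g_1)=\xi^{d(\Sigma_x)}$ for good $g_1$. Then
\[\chi_{A_x}=\frac1e\sum_{a\in\Z/e\Z}\ \sum_{y\in\cM}\ \sum_{z\in Z}S_{xy}\,\kappa(z)^{-1}\,\rho_y^a\circ\gamma_z.\]
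Every other cuspidal character sheaf with central character $\kappa$ is a translate of one of these.
\end{thm}

The choices in the statement are those left open by the multiplicities in \S\ref{chars}. They do not depend on $x$, and the formula determines them.

\begin{proof}
For large $q$, combine Corollary~\ref{norm} with Propositions~\ref{e6} and~\ref{e7}. They give $f_x^a=\sum_yS_{xy}\delta_y^a$ for cuspidal $x$.

For general $q$ we argue much as in \cite[\S4]{G26}. Let $r\equiv1\bmod24p$ be a large prime. Then $|\bG^{F^r}|\equiv|\bG^F|\not\equiv0\bmod r$, so $F$ is an automorphism of $\bG^{F^r}$ of coprime order $r$. The theorem holds for $F^r$, with the same $g_1$ and with $\xi^r$. Write it as $\chi^{(r)}=\sum_\rho b_\rho\rho$.

The automorphism $F$ permutes the boundedly many characters $\rho$ of the family, so it fixes each of them. Each $\rho$ has a Glauberman correspondent $\rho^*\in\Irr(\bG^F)$, with $\rho\equiv\varepsilon_\rho\rho^*\bmod r$ on $\bG^F$ for a sign $\varepsilon_\rho$ \cite[Chap.~13]{Is}. The map $\rho\mapsto\rho^*$ is injective and commutes with the $\gamma_z$. For $g\in\bG^F$ we have $\chi^{(r)}(g)=\chi_{A_x}(g)^r\equiv\chi_{A_x}(g)\bmod r$. This holds because the non-zero values are $\xi^{d(\Sigma_x)}$ times sixth roots of unity, and $\epsilon q$ is a square modulo $r$.

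The $F$-orbits on $\bG^{F^r}\setminus\bG^F$ have length $r$. Summing $\chi^{(r)}\bar\rho$ over $\bG^{F^r}$ therefore gives
\[6e\,|\bG^F|\,b_\rho\equiv6e\,|\bG^F|\,\varepsilon_\rho\langle\chi_{A_x},\rho^*\rangle\pmod r.\]
Both sides are algebraic integers from a finite set independent of $r$, so they are equal for large $r$. Since $\sum_\rho|b_\rho|^2=1$, we obtain $\chi_{A_x}=\sum_\rho b_\rho\varepsilon_\rho\rho^*$.

It remains to identify $\rho^*$. For the sheaf with $w_x=c'$, all $b_\rho$ are non-zero. So each $\rho^*$ lies in our family, by Proposition~\ref{key}(c), which holds for all $q$. The characters $\rho$ and $\rho^*$ have the same central character on $Z$, hence the same index $a$. If $D_y^a$ is the degree polynomial of $\rho$, then
\[\varepsilon_\rho\rho^*(1)\equiv D_y^a(q^r)\equiv D_y^a(q)\pmod r.\]
So $\varepsilon_\rho=1$ and $\rho^*(1)=D_y^a(q)$. For fixed $a$, the numbers $D_y^a(q)$ are distinct, apart from the pair $7,8$ in type $E_7$. In type $E_6$ this is seen from \S\ref{d6}. In type $E_7$, where $q$ is odd, the degrees in \cite[\S13.9]{Ca} are separated by primitive prime divisors of $\Phi_4,\Phi_{12},\Phi_6,\Phi_9$ for $a=0$, and of $\Phi_4,\Phi_{12},\Phi_3,\Phi_{18}$ for $a=1$. Thus $\rho^*$ has the same label as $\rho$, up to the permitted interchange. We take the correspondents of the base points as base points.
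\end{proof}

\begin{rem}
Theorems~\ref{unip} and~\ref{main} bound the denominators of all coefficients, for every $q$. With \cite[Corollary~4.2]{G26}, it follows that Geck's Conjecture~2.8 in \cite{G26} holds for all cuspidal character sheaves on simple groups of exceptional type.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Ca} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.
\bibitem{DLM} F. Digne, G. Lehrer and J. Michel, On character sheaves and characters of reductive groups at unipotent classes, Pure Appl. Math. Q. 10 (2014), 459--512.
\bibitem{DM85} F. Digne and J. Michel, \emph{Fonctions $L$ des vari\'et\'es de Deligne--Lusztig et descente de Shintani}, M\'em. Soc. Math. France 20 (1985).
\bibitem{DM} F. Digne and J. Michel, \emph{Representations of finite groups of Lie type}, 2nd ed., Cambridge Univ. Press, 2020.
\bibitem{G21} M. Geck, On the computation of character values for finite Chevalley groups of exceptional type, arXiv:2105.00722.
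\bibitem{G24} M. Geck, On the character tables of the finite reductive groups $E_6(q)_{\rm ad}$ and ${}^2\!E_6(q)_{\rm ad}$, arXiv:2403.02434.
\bibitem{G26} M. Geck, Character sheaves and Glauberman correspondence, arXiv:2612.10910.
\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford Univ. Press, 2000.
\bibitem{HL} X. He and G. Lusztig, A generalization of Steinberg's cross-section, J. Amer. Math. Soc. 25 (2012), 739--757.
\bibitem{Het} J. Hetz, The values of unipotent characters at unipotent elements for groups of type $E_8$ and ${}^2\!E_6$, Trans. Amer. Math. Soc. 378 (2025), 4865--4902.
\bibitem{Is} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.
\bibitem{LuB} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. Math. Studies 107, Princeton Univ. Press, 1984.
\bibitem{CS} G. Lusztig, Character sheaves I--V, Adv. Math. 56, 57 (1985); 59, 61 (1986).
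\bibitem{L88} G. Lusztig, On the representations of reductive groups with disconnected centre, Ast\'erisque 168 (1988), 157--166.
\bibitem{L92} G. Lusztig, Remarks on computing irreducible characters, J. Amer. Math. Soc. 5 (1992), 971--986.
\bibitem{L02} G. Lusztig, Rationality properties of unipotent representations, J. Algebra 258 (2002), 1--22.
\bibitem{L11} G. Lusztig, From conjugacy classes in the Weyl group to unipotent classes, Represent. Theory 15 (2011), 494--530.
\bibitem{L12a} G. Lusztig, Elliptic elements in a Weyl group: a homogeneity property, Represent. Theory 16 (2012), 127--151.
\bibitem{L12b} G. Lusztig, On the cleanness of cuspidal character sheaves, Mosc. Math. J. 12 (2012), 621--631.
\bibitem{L15} G. Lusztig, Restriction of a character sheaf to conjugacy classes, arXiv:1204.3521.
\bibitem{LY} G. Lusztig and Z. Yun, Endoscopy for Hecke categories, character sheaves and representations, Forum Math. Pi 8 (2020), e12.
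\bibitem{Sh} T. Shoji, Character sheaves and almost characters of reductive groups I, II, Adv. Math. 111 (1995), 244--313, 314--354.
\bibitem{SF} W. A. Simpson and J. S. Frame, The character tables for $\mathrm{SL}(3,q)$, $\mathrm{SU}(3,q^2)$, $\mathrm{PSL}(3,q)$, $\mathrm{PSU}(3,q^2)$, Canad. J. Math. 25 (1973), 486--494.
\end{thebibliography}

\end{document}
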